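\documentclass[a4paper,12pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Alpern's Caching Game with an Integer Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Alpern's caching game, where a hider buries $d$ objects in $n$ locations by digging a total depth of at most one. A searcher may dig a total depth of $k$, adapting to what she finds, and wins if she finds all objects. We prove that for all positive integers $n,d,k$ the game has value
\[
\prod_{t=1}^d\min\Bigl\{1,\frac{tk}{n+t-1}\Bigr\}.
\]
This proves conjectures of Cs\'oka and of P\'alv\"olgyi for integer $k$, and also solves the game for the smaller numbers of locations that these conjectures leave out.

The searcher has an explicit optimal strategy, guided by a recursively grown random forest. It does not depend on the number of objects or on how much the hider has dug, and so remains optimal when she is told neither.

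The same forest shows that the discrete ``multiple caching game'' has value $k^d/\binom{n+d-1}{d}$ if and only if $n\ge d(k-1)+1$, as conjectured by J\'anosik, Mikl\'os, Simon, and Z\'olomy.

\medskip\noindent
\textit{MSC subject classification:} 91A05, 90B40, 05C05
\end{abstract}

\section{Introduction}
\label{s-intro}

Caching games describe a \emph{hider} who spends a limited effort on burying valuable objects, and a \emph{searcher} who spends a limited effort on digging them up. They have been used to model the storage of material for an attack \cite{AFKL} and the hoarding of food by animals \cite{AFLC}. Cs\'oka and Lidbetter \cite{CL} explain how they relate to accumulation games and inspection games.

This paper concerns the basic game of this kind, known as Alpern's caching game. The hider buries $d$ objects in $n$ locations and digs a total depth of at most one. The searcher may dig a total depth of $k$, her \emph{budget}, and has to find all objects. The difficulty is that one hole can hold several objects at no extra cost, so that an object may be a decoy for another one below it. We determine the value of the game, and an optimal search strategy, for every integer budget and any numbers of objects and locations.

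The aim of a single search strategy for any number of objects comes from the recursive inspection games of von Stengel \cite{vS}. There, a recursion leads to smaller games that the inspector cannot tell apart. It can be used nevertheless, because his optimal strategy turns out to be the same in all of them, whatever the number of intended violations and their rewards. We construct a search strategy with the corresponding property. Its chance of success is bounded by a recursion whose smaller instances depend on the unknown placement of the objects, but all have the same solution. The resulting strategy is also the same for every number of objects.

The closest earlier results are as follows. The game with two objects is solved for $n\le4$ in \cite{AFKL,CL}, and with any number of objects for $1\le k<1+1/d$ in \cite{CL}. Cs\'oka \cite{Cs} proved that the value is at most
\begin{equation}
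\label{bound}
k^d\Big/\binom{n+d-1}{d},
\end{equation}
and solved the case $d=2$ for integer $k$. He conjectured that (\ref{bound}) is the value if $k$ is an integer and $n\ge dk$ (see \cite{Pa}). P\'alv\"olgyi \cite{Pa} proved this when $n$ is sufficiently large in terms of $d$ and $k$, by means of a discrete \emph{multiple caching game}, and conjectured it for $n\ge dk-1$. J\'anosik, Mikl\'os, Simon, and Z\'olomy \cite{JMSZ} conjectured that both games have the value (\ref{bound}) for $n\ge d(k-1)+1$, and noted that this threshold would be best possible. They confirmed their conjecture for $d\le3$ and for four further triples $(n,d,k)$. We prove these three conjectures. For Alpern's game, we also find the value for all $n$ below the threshold, where it is smaller than (\ref{bound}).

In \S\ref{s-main}, we define the game and the search strategy, and prove the main theorem. Section~\ref{s-discuss} considers a searcher who does not know the number of objects, and some special cases. The multiple caching game is the subject of \S\ref{s-query}. In \S\ref{s-real}, we derive asymptotically tight bounds for non-integer budgets, and in \S\ref{s-conclude} we list what remains open.

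\section{Caching game with an integer budget}
\label{s-main}

The zero-sum game $\Gamma(n,d,k)$ is played in the locations $1,\ldots,n$. The hider (he) chooses a \emph{placement}, that is, a location and a nonnegative depth for each of $d\ge1$ objects. His \emph{effort} is the sum, over the nonempty locations, of the depth of the deepest object there, and must be at most~$1$. The searcher (she) does not see the placement. She digs continuously, possibly in several locations at once, and notices an object when she reaches it. Her payoff is $1$ if she uncovers all objects by digging a total depth of at most $k$, and $0$ otherwise. We denote the value of the game by $v(n,d,k)$.

Except in \S\ref{s-real}, $k$ is an integer. We assume $1\le k\le n$, because the searcher wins with certainty if $k\ge n$. Let
\begin{equation}
\label{p}
p(n,j,k)=\prod_{t=1}^j\frac{tk}{n+t-1}=\frac{k^j}{\binom{n+j-1}{j}}
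\end{equation}
and
\begin{equation}
\label{M}
M=\Bigl\lfloor\frac{n-1}{k-1}\Bigr\rfloor,
\qquad
q_t=n-(t-1)(k-1),
\end{equation}
with $M=\infty$ if $k=1$. The three conditions $t\le M$, $q_t\ge k$, and $tk\le n+t-1$ are equivalent.

The search strategy uses rooted \emph{forests} whose leaves are the $n$ locations. An isolated leaf counts as a tree. The other nodes, called \emph{inner} nodes, are unlabeled, and children are unordered. For a node $u$, let $L(u)$ be the set of leaves and $s(u)$ the number of inner nodes of the subtree with root $u$. The sets $L(u)$ and $L(w)$ are disjoint unless one of $u,w$ is in the subtree of the other. In a \emph{$k$-forest}, every inner node has exactly $k$ children.

The searcher grows a random sequence of forests $F_0,F_1,\ldots\,$, independently of what she finds. The forest $F_0$ consists of the isolated leaves. For $1\le t\le M$, the $k$-forest $F_{t-1}$ has $t-1$ inner nodes and $q_t$ roots. She obtains $F_t$ by making a set $S$ of $k$ roots the children of a new node, where $S$ is chosen with probability
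\begin{equation}
\label{grow}
\frac{1+\sum_{u\in S}s(u)}{Z_t}\,.
\end{equation}
The numbers $s(u)$ for all roots $u$ add up to $t-1$, so the normalizing constant is
\begin{equation}
\label{Z}
Z_t=\binom{q_t}{k}+(t-1)\binom{q_t-1}{k-1}
=\binom{q_t-1}{k-1}\,\frac{n+t-1}{k}\,.
\end{equation}
If $M$ is finite, then $F_M$ has fewer than $k$ roots. They become the children of one last inner node $r$, and the resulting tree is $F_t$ for all $t>M$. No node has more than $k$ children, so every node $u$, including $r$, fulfills
\begin{equation}
\label{size}
|L(u)|-1\le(k-1)\,s(u).
\end{equation}

Next, we describe the digging. The \emph{gap} of an object is its distance from the preceding object in the same location, or from the surface if there is none. Objects in the same spot are taken in some fixed order, so all but the first have gap zero. The sum of all gaps is the hider's effort. We call one object \emph{larger} than another if it has a larger gap. Ties are broken by location, and then by position in that location.

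The searcher \emph{collects} the objects one at a time, in each location from the top down. In particular, she can compare any two collected objects. The \emph{base} of a location is the depth of the last object collected there, initially zero. \emph{Level} $y$ of the location is the point at distance $y$ below its current base. The \emph{next} object of a location is the first one not yet collected, and its level is equal to its gap.

The \emph{key} of an inner node $u$ is the $s(u)$th largest of the objects collected so far from the locations in $L(u)$. If there are fewer than $s(u)$ such objects, the key is \emph{blank}. A blank has gap zero and is smaller than every object.

The \emph{forest strategy} proceeds in rounds $t=1,2,\ldots\,$. Round $t$ has three steps.
\begin{enumerate}
\item
Choose a path in $F_t$ as follows. Start at a root that is an inner node and has the smallest key among these. As long as the current node has inner children, move to an inner child with the smallest key. Break ties by any fixed rule.

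\item
Give each node $u$ on the path a \emph{limit} $\ell(u)$. This is the gap of the key of the following node on the path, and $\infty$ for the last node. For $y\ge0$, let $u(y)$ be the first node on the path whose limit is at least $y$.

\item
Let $y$ increase from zero, and for each $y$ dig as needed so that all locations in $L(u(y))$ are open down to level $y$. Stop at the first $y$ for which the next object of some location in $L(u(y))$ has gap $y$. Collect this object, from the first such location if there are several. We say that the round \emph{ends at level} $y$.
\end{enumerate}
Any other objects uncovered at the same moment are left to later rounds. A round need not end, in which case the searcher digs until her budget is used up. The sets $L(u(y))$ can only shrink as $y$ increases. Hence, no location is ever dug beyond its next object.

The theorem below states that this strategy is optimal. Parts (a) and (b) of its proof compute the probability that the forest ``fits'' the placement. Parts (c) and (d), which are the core of the argument, show that the searcher then wins. Part (e) is a discretized form of Cs\'oka's proof of (\ref{bound}), applied to a subset of the objects.

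\begin{theorem}
\label{t-main}
Let $n,d,k$ be positive integers with $k\le n$, and let $m=\min\{d,M\}$. Then $\Gamma(n,d,k)$ has value
\begin{equation}
\label{v}
v(n,d,k)=\frac{k^m}{\binom{n+m-1}{m}}
=\prod_{t=1}^d\min\Bigl\{1,\frac{tk}{n+t-1}\Bigr\}.
\end{equation}
The forest strategy is optimal. Against any placement of $d$ objects with effort $E$, it has probability at least $(\ref{v})$ of collecting all objects with a total digging of at most $kE$.
\end{theorem}

\begin{proof}
Both expressions in (\ref{v}) are equal to $p(n,m,k)$, by (\ref{p}) and (\ref{M}).

\medskip\noindent
(a) \emph{The distribution of the forest.}
We claim that for $t\le M$, each $k$-forest $F$ with $t$ inner nodes occurs as $F_t$ with the same probability
\begin{equation}
\label{pi}
\pi_t=\prod_{j=1}^t\frac{j}{Z_j}\,.
\end{equation}
This is true for $t=0$. For $t>0$, the possible predecessors of $F$ are obtained by deleting one inner root $u$. By (\ref{grow}), that predecessor leads to $F$ with probability $s(u)/Z_t$. The numbers $s(u)$ for these roots have sum $t$. By induction, $F$ therefore has probability $\pi_{t-1}\cdot t/Z_t=\pi_t$.

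\medskip\noindent
(b) \emph{Forests that fit.}
Let $a_1,\ldots,a_m$ be locations, not necessarily distinct. Say that a $k$-forest with $m$ inner nodes \emph{fits} this sequence if its inner nodes can be listed as $z_1,\ldots,z_m$, each after all its inner children, such that
\begin{equation}
\label{fit}
a_j\in L(z_j)\qquad(1\le j\le m).
\end{equation}
We show by induction on $m$ that, whenever $m(k-1)\le n-1$, the number of such forests is the same for all sequences. We call it $c(n,m)$, where $c(n,0)=1$.

Let $m>0$. All children of $z_1$ are leaves, so $z_1$ is the parent of $a_1$. There are $\binom{n-1}{k-1}$ choices for its other children. Fix one choice and delete these $k$ leaves, so that $z_1$ becomes a leaf. In the sequence $a_2,\ldots,a_m$, replace each deleted leaf by $z_1$. The original forest fits the original sequence if and only if the reduced forest fits the reduced sequence. The reduced forest can be any $k$-forest on the remaining $n-k+1$ leaves with $m-1$ inner nodes. The reduced sequence depends on $a_1,\ldots,a_m$ and on our choice, but by the inductive hypothesis the number of forests that fit it does not. Hence,
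\begin{equation}
\label{c}
c(n,m)=\binom{n-1}{k-1}\,c(n-k+1,m-1)=\prod_{t=1}^m\binom{q_t-1}{k-1}.
\end{equation}
By (\ref{Z}), (\ref{pi}), and (\ref{c}), the forest $F_m$ fits any given sequence with probability
\begin{equation}
\label{prob}
c(n,m)\,\pi_m=\prod_{t=1}^m\frac{tk}{n+t-1}=p(n,m,k).
\end{equation}

Now fix a placement. List its objects as $o_1,\ldots,o_d$ from largest to smallest, and let $a_j$ be the location of $o_j$. In (c) and (d), we let the strategy run without a budget. All nodes used in the first $d$ rounds are regarded as nodes of $F_d$. Their subtrees do not change when the forest grows.

\medskip\noindent
(c) \emph{If $F_m$ fits $a_1,\ldots,a_m$, then each of the first $d$ rounds ends.}
Take $z_1,\ldots,z_m$ as in (\ref{fit}), and \emph{assign} $o_j$ to $z_j$ for $j\le m$. If $d>m$, then $m=M$, and we assign all remaining objects to $r$. The searcher does not know this assignment. It has the following properties.
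\begin{itemize}
\item An object assigned to $u$ lies in a location in $L(u)$.
\item It is larger than every object assigned to a proper ancestor of $u$.
\item Exactly $s(u)$ objects are assigned to the nodes in the subtree of $u$, if $u\ne r$.
\end{itemize}

Consider the start of round $t\le d$, when $t-1$ objects have been collected. Call an inner node \emph{finished} if all objects assigned to its subtree have been collected.

The first node of the path is unfinished. For $t>M$, this node is $r$, and the claim holds because $t-1<d$. For $t\le M$, the numbers $s(u)$ for the roots of $F_t$ have sum $t$, so some inner root has a blank key. The path starts at such a root $u$. Fewer than $s(u)$ objects have been collected from $L(u)$, so $u$ is unfinished.

Let $u$ be any unfinished node on the path. Call an object \emph{high} if it is assigned to a proper descendant of $u$, and \emph{low} if it is assigned to $u$ or to an ancestor of $u$. A blank is also called low. Every high object is larger than everything low, and every object in $L(u)$ is high or low.

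For an inner child $w$ of $u$, the high objects in $L(w)$ are exactly the $s(w)$ objects assigned to the subtree of $w$. So the key of $w$ is high if $w$ is finished, and low otherwise. Consequently, if $u$ has an unfinished inner child, then the path continues to an unfinished child.

It follows that the path contains an unfinished node $u$ whose inner children, if any, are all finished. For this node, all high objects have been collected, but some location $i\in L(u)$ still has an uncollected object. The next object of $i$ is therefore low. Its gap $g$ fulfills $g\le\ell(u)$, because $\ell(u)$ is either infinite or the gap of a high object. So $u(g)$ is $u$ or precedes $u$ on the path, and $i\in L(u(g))$. The round therefore ends at a level of at most $g$.

\medskip\noindent
(d) \emph{At the end of any round, the total digging is at most $k$ times the sum of the gaps of the collected objects.}
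At that time, let $e_i$ be the level down to which location $i$ is open. For $y>0$, let $R(y)$ be the number of collected objects with gap at least $y$. We show that
\begin{equation}
\label{level}
|\{\,i: e_i\ge y\,\}|\le(k-1)\,R(y).
\end{equation}

Fix $y>0$. Say that a completed round \emph{uses} the node $u$ if it ended at a level of at least $y$, and $u=u(y)$ in that round. A round that uses $u$ opens to level $y$ exactly the locations in $L(u)$, as far as they are not that far open already. A round that uses no node opens no location to level $y$.

Let $U$ be the set of used nodes that have no used proper ancestor. The sets $L(u)$ for $u\in U$ are pairwise disjoint, and they cover all locations $i$ with $e_i\ge y$. We need two facts about each $u\in U$.

First, at least $s(u)$ objects with gap at least $y$ have been collected from $L(u)$. To see this, take a round that uses $u$. At its start, the key of each inner child $w$ of $u$ had gap at least $\ell(u)\ge y>0$. So at least $s(w)$ objects with gap at least $y$ had been collected from $L(w)$. Summing over these children gives $s(u)-1$ objects. The round ended at some level $g\ge y$ and thereby added one more, from $L(u(g))\subseteq L(u)$.

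Second, some location $i\in L(u)$ has $e_i<y$. Take the last round that uses a node in the subtree of $u$, and let $i\in L(u)$ be the location of the object collected in that round. Directly afterwards, $i$ was open only to its new base, that is, to level zero. Each later round uses no node, or a node whose set of leaves is disjoint from $L(u)$. None of them opens $i$ to level $y$.

With (\ref{size}), these two facts give
\[
|\{\,i: e_i\ge y\,\}|
\le\sum_{u\in U}\bigl(|L(u)|-1\bigr)
\le(k-1)\sum_{u\in U}s(u)
\le(k-1)\,R(y),
\]
which is (\ref{level}). Let $G=\int_0^\infty R(y)\,dy$ be the sum of the collected gaps, which is also the sum of the bases. Integrating (\ref{level}) gives $\sum_ie_i\le(k-1)G$. So the total digging $G+\sum_ie_i$ is at most $kG$.

After $d$ completed rounds, $G=E$. By (\ref{prob}), (c), and (d), the searcher has probability at least $p(n,m,k)$ of collecting all objects with a total digging of at most $kE$. For $E\le1$, this is within her budget.

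\medskip\noindent
(e) \emph{The upper bound.}
Let $1\le j\le d$, and let $N>j$ be an integer. The hider chooses nonnegative integers $x_1,\ldots,x_n$ with sum $j$, and positive integers $g_1,\ldots,g_j$ with sum at most $N-1$, uniformly and independently. He buries $x_i$ objects in location $i$, such that these $j$ objects, listed by location and then by depth, have the gaps $g_1/N,\ldots,g_j/N$. He then adds the other $d-j$ objects at depth $1/(2N)$ in location~$1$. This defines $\binom{n+j-1}{j}\binom{N-1}{j}$ equally likely placements, each with effort less than~$1$.

Fix a pure strategy of the searcher. Call a point in a location a \emph{grid point} if its depth is a positive multiple of $1/N$. She uncovers at most $\lfloor kN\rfloor$ grid points. Number them in the order in which she reaches them, with ties broken by location. The placements differ only at grid points. So each grid point in this sequence is determined by which of the earlier ones held an object.

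A placement against which she wins is therefore determined by the $j$ numbers of the grid points where she finds an object. Her probability of winning is at most
\[
\frac{\binom{\lfloor kN\rfloor}{j}}{\binom{n+j-1}{j}\binom{N-1}{j}}\,,
\]
which tends to $p(n,j,k)$ as $N\to\infty$. With $j=m$, the hider holds the searcher arbitrarily close to the probability that she guarantees with the forest strategy. This proves (\ref{v}).
\end{proof}

The hider uses only positive depths in (e). The theorem therefore also holds if depth zero is forbidden, as in \cite{Cs}.

\section{Discussion of the strategy and special cases}
\label{s-discuss}

The forest strategy is defined in terms of $n$ and $k$ alone. It never refers to the number of objects that are still hidden, nor to the bound on the hider's effort. As for the inspector in \cite{vS}, this allows us to withhold information from the searcher at no cost to her.

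\begin{corollary}
\label{c-inf}
Suppose that $d\ge1$ is drawn from any probability distribution and is told only to the hider. Then the value of the game is the expectation of $v(n,d,k)$, just as when both players are told $d$. The forest strategy is optimal for every such distribution.
\end{corollary}

\begin{proof}
For each $d$, the forest strategy guarantees $v(n,d,k)$. The hider knows $d$ and can hold even an informed searcher to $v(n,d,k)+\varepsilon$, for any $\varepsilon>0$.
\end{proof}

The winning condition in part (c) of the proof of Theorem~\ref{t-main} involves only the locations of the $m$ largest objects. It does not matter how many smaller objects lie above or below them. Accordingly, if $k\ge2$, then
\[
v(n,d,k)=v(n,M,k)\qquad\text{for all }d\ge M,
\]
so the hider gains nothing from having more than $M$ objects. It was known from \cite{JMSZ} that the value stays above a positive constant as $d$ grows. For $k=2$, for example, we obtain the exact value $2^{n-1}/\binom{2n-2}{n-1}$ for all $d\ge n-1$. If $n\le2k-1$, then the value is $k/n$ for all $d$, which Cs\'oka \cite{Cs} showed for $d=2$.

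The rule (\ref{grow}) is familiar for small $k$. For $k=1$, it is P\'olya's urn: a location that has yielded $x$ objects is searched in round $t$ with probability $(x+1)/(n+t-1)$. For $k=2$, two trees with $i$ and $j$ leaves are merged with probability proportional to $i+j-1$. This is one of the coalescents with an affine kernel that Berestycki and Pitman \cite{BP} relate to random forests. The technique of counting forests by successive mergers is that of Pitman \cite{Pi}. Our contribution is the use of such forests for searching, in particular the fitting condition (\ref{fit}) and the digging rule.

\section{Queries instead of digging}
\label{s-query}

In the multiple caching game of P\'alv\"olgyi \cite{Pa}, there are no depths. The hider puts $x_i$ objects in location $i$, where $x_1+\cdots+x_n=d$. In each round, the searcher \emph{queries} at most $k$ locations. If they are all empty, she loses. Otherwise, the hider chooses one object in a queried location, which is shown to her and removed. She wins if she obtains all $d$ objects.

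Let $\hat v(n,d,k)$ be the value of this game. A query can be imitated by digging in the queried locations at equal speed. This gives
\begin{equation}
\label{compare}
\hat v(n,d,k)\le v(n,d,k)
\end{equation}
for all positive integers $n,d,k$ \cite[Observation~4]{Pa}.

We let the searcher treat the forests $F_t$ as the schedule of a knockout tournament. Each node is \emph{represented} by a location, and each leaf by itself. In round $t\le M$, she queries the representatives of the $k$ children of the new node of $F_t$. The location that yields an object represents the new node. The other $k-1$ locations are never queried again, a feature shared with the strategies in \cite{Pa,JMSZ}. We call this the \emph{tournament strategy}. It does not depend on $d$ either.

\begin{theorem}
\label{t-query}
Let $n,d,k$ be positive integers with $n\ge d(k-1)+1$. Then
\[
\hat v(n,d,k)=v(n,d,k)=\frac{k^d}{\binom{n+d-1}{d}}\,,
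\]
and the tournament strategy is optimal in the multiple caching game.
\end{theorem}

\begin{proof}
We have $d\le M$. By (\ref{compare}) and Theorem~\ref{t-main}, it suffices to show that the tournament strategy wins with probability at least $p(n,d,k)$ against any $x=(x_1,\ldots,x_n)$.

An \emph{outcome} of a $k$-forest selects one child of every inner node, from which that node inherits its representative. The nodes represented by a location $i$ then form a path upwards from the leaf $i$. The \emph{score} of $i$ is the number of inner nodes on this path.

Suppose that $F_d$ has an outcome with score vector $x$. We show by induction that play must follow this outcome, so that the searcher wins. Assume that it has done so before the round for the node $u$. A queried location $i$ that does not represent $u$ represents only nodes below $u$. Their rounds are over, so all $x_i$ objects have been removed from $i$. The queried location that represents $u$ has so far yielded fewer objects than its score. It is therefore the only nonempty location in the query, and the hider has no choice.

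This argument applies to any $k$-forest with $d$ inner nodes, taken in an order where children come first. Because play is forced, it also shows that such a forest has at most one outcome with score vector $x$. By (\ref{pi}) and (\ref{prob}), it remains to show that exactly $c(n,d)$ pairs of a $k$-forest and an outcome have score vector $x$.

Given such a pair, consider for $1\le j\le x_i$ the $j$th inner node on the path of $i$. Let $D(i,j)$ be the set of the $k-1$ locations other than $i$ that represent its children. We say that $i$ \emph{beats} these locations. The $d$ sets $D(i,j)$ are pairwise disjoint. The relation ``beats'' has no cycle, because if $i$ beats $l$, then the last node of $l$ is a proper descendant of the last node of $i$.

Conversely, any pairwise disjoint $(k-1)$-sets $D(i,j)$ without a cycle come from exactly one pair. Its inner nodes are the pairs $(i,j)$ with $1\le j\le x_i$, and we write $(i,0)$ for the leaf $i$. The node $(i,j)$ has the selected child $(i,j-1)$, and the further children $(l,x_l)$ for $l\in D(i,j)$.

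We count these families by choosing the $d$ sets in a fixed order. After $t-1$ choices, there are $q_t$ unbeaten locations. They are the roots of the trees formed by the relation ``beats''. The next set $D(i,j)$ preserves disjointness and creates no cycle if and only if it consists of unbeaten locations other than the root of the tree that contains $i$. There are $\binom{q_t-1}{k-1}$ such sets, whatever $i$ and the earlier choices are. By (\ref{c}), the number of families is $c(n,d)$.
\end{proof}

For $(n,d,k)=(4,3,2)$, the rule (\ref{grow}) keeps the successful location for the second query with probability $4/5$. This recovers the strategy for that case in \cite{JMSZ}.

In \cite{JMSZ}, a triple of positive integers $(n,d,k)$ is called \emph{accurate} if both games have the value (\ref{bound}). The second sentence of the following corollary is a further conjecture of that paper.

\begin{corollary}
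\label{c-acc}
Each of the two games has the value $(\ref{bound})$ if and only if $n\ge d(k-1)+1$. An accurate triple stays accurate when $n$ is increased, or $d$ or $k$ is decreased.
\end{corollary}

\begin{proof}
The condition is sufficient by Theorem~\ref{t-query}. If it fails, then $dk/(n+d-1)>1$. The product formula in (\ref{v}), which holds trivially for $k>n$, and (\ref{compare}) then give $\hat v(n,d,k)\le v(n,d,k)<p(n,d,k)$. Finally, the stated changes of the parameters preserve the condition.
\end{proof}

\section{Non-integer budgets}
\label{s-real}

Now let $k$ be a real number with $1\le k\le n$, and define
\[
V(n,d,k)=\prod_{t=1}^d\min\Bigl\{1,\frac{tk}{n+t-1}\Bigr\}
=\min_{1\le j\le d}p(n,j,k).
\]
The two expressions agree because the factors in (\ref{p}) are nondecreasing in $t$ and the first is at most~$1$. For non-integer $k$, this need not be the value of the game. For example, $v(n,1,k)=\lfloor k\rfloor/n$. However, the formula is asymptotically correct for large budgets. In the next theorem, $v$ may be read as either the lower or the upper value.

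\begin{theorem}
\label{t-real}
For real $k$ with $1\le k\le n$,
\begin{equation}
\label{sandwich}
V(n,d,\lfloor k\rfloor)\le v(n,d,k)\le V(n,d,k).
\end{equation}
If $k\to\infty$ and $n/k\to\lambda$ with $1\le\lambda<\infty$, then, uniformly in $d$,
\begin{equation}
\label{limit}
v(n,d,k)\to\prod_{t=1}^d\min\Bigl\{1,\frac t\lambda\Bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
The searcher obtains the lower bound with the forest strategy for the budget $\lfloor k\rfloor$. The upper bound follows from part (e) of the proof of Theorem~\ref{t-main}, which does not use that $k$ is an integer.

For the limit, note that eventually $(\lambda+1)(\lfloor k\rfloor-1)\ge n-1$. Then all factors with $t\ge\lambda+1$ are equal to $1$, in both bounds in (\ref{sandwich}) and in (\ref{limit}). Each of the finitely many other factors converges to $\min\{1,t/\lambda\}$.
\end{proof}

The limit (\ref{limit}) was found by Cs\'oka \cite{Cs} for $\lambda\ge d$, where it is $d!/\lambda^d$, and by Cs\'oka and Lidbetter \cite{CL} for $d=2$ and $\lambda\le2$. For all $d\ge\lambda$, Theorem~\ref{t-real} gives the limit $\lfloor\lambda\rfloor!/\lambda^{\lfloor\lambda\rfloor}$.

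\section{Conclusions}
\label{s-conclude}

We have solved Alpern's caching game for all integer budgets. The value is a product with one factor for each object, and the factors are equal to one from the point where the searcher can afford to cover all locations. A single search strategy is optimal for every number of objects. It rests on the recursion (\ref{c}), which has the same solution whatever the hider has done. The same random forests determine exactly when the multiple caching game attains the bound (\ref{bound}).

Three problems are not settled here. The first is the exact value for non-integer budgets, which is irregular already for two objects in four locations \cite{CL}, and for which Cs\'oka \cite{Cs} has further conjectures. The second is the value of the multiple caching game for $n<d(k-1)+1$. There, (\ref{v}) is an upper bound, but the forest strategy has no counterpart because every object costs a full query. The third is the more general caching game where the searcher needs only a given number of the objects. It would be interesting to know for which such variants the searcher can still do without knowing how many objects there are.

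\end{document}
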